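\documentclass[letterpaper, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\wsec}{\overline{\sec}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SU}{SU}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Non-gradient weighted curvature]{Non-gradient weighted curvature and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fundamental groups of closed $n$-manifolds whose Bakry--\'Emery tensor $\Ric_X^m$ is positive for some vector field $X$ and some $m\leq 1-n$. They are exactly the finite groups and the groups $F\rtimes\bbZ$ with $F$ finite. This extends the weighted Myers theorem from gradients to arbitrary vector fields.

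It follows that no torus satisfies $\wsec_X>0$. In contrast, every closed manifold satisfies $\sym\wsec_\varphi>0$ for some metric and density. These two results answer a question of Kennard and Wylie about tori. We also show that a metric of negative weighted sectional curvature is conformal to a negatively curved one, which answers a question of Kennard, Wylie and Yeroshkin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 2$. By Myers' theorem, positive Ricci curvature forces $\pi_1(M)$ to be finite. It is natural to ask how much of this survives when the curvature is modified by a vector field $X$. The relevant quantity is the Bakry--\'Emery tensor
$$\Ric_X^m=\Ric+\tfrac12 L_Xg-\tfrac1m X^\flat\otimes X^\flat,\qquad m\in(\bbR\setminus\{0\})\cup\{\infty\}.$$
The condition $\Ric_X^m>0$ becomes weaker as $m$ increases through the positive numbers, passes $\infty$, and increases through the negative numbers. Myers' theorem is known to persist in the following two situations.

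\begin{thm}[see {\cite{W08,W15}} and {\cite[Section 1]{KW}}]\label{thm:known}
The group $\pi_1(M)$ is finite if either
\begin{enumerate}[(1)]
\item $\Ric_X^\infty>0$ for some vector field $X$, or
\item $\Ric_X^{1-n}>0$ for some gradient field $X$.
\end{enumerate}
\end{thm}

The value $m=1-n$ has a geometric meaning. Wylie--Yeroshkin \cite{WY} showed that it arises from a connection with the same unparametrized geodesics as $g$, and developed a comparison theory for it. It is also the value obtained by tracing the weighted sectional curvature of Wylie \cite{W15}, defined on orthonormal pairs by
$$\wsec_X(v,w)=\sec(v,w)+g(\nabla_vX,v)+g(X,v)^2.$$
Indeed, summing over an orthonormal basis of $v^\perp$ gives $\Ric^{1-n}_{(n-1)X}(v,v)$. We write $\wsec_\varphi$ when $X=\nabla\varphi$, and $\sym\wsec_X$ for the mean of $\wsec_X(v,w)$ and $\wsec_X(w,v)$.

In case (2) of Theorem \ref{thm:known}, the integral of $X^\flat$ along geodesics is bounded. For a general vector field it can grow linearly, and then geodesics need not have conjugate points. Kennard--Wylie excluded the non-gradient condition $\wsec_X>0$ from their definition of positive weighted sectional curvature, and asked the following.

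\begin{ques}[Kennard--Wylie {\cite[Section 1.3]{KW}}]\label{q:kw}
Can a torus satisfy $\wsec_X>0$, or $\sym\wsec_\varphi>0$? More generally, can either condition hold on a closed manifold with infinite fundamental group?
\end{ques}

\subsection*{Main results.} We know of no earlier restriction on $\pi_1(M)$ under the sole assumption that $\Ric_X^{1-n}>0$ for an arbitrary vector field. Our main theorem lists all groups that occur.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a closed connected Riemannian $n$-manifold, $n\geq2$. Suppose that $\Ric_X^m>0$ for some vector field $X$ and some $m\leq 1-n$. Then $\pi_1(M)$ is finite or isomorphic to $F\rtimes\bbZ$ with $F$ finite.

Conversely, each of these groups is the fundamental group of a closed Riemannian manifold with a vector field $X$ such that $\Ric_X^m>0$ for all $m<0$.
\end{thm}

The symmetrized condition behaves very differently, even for gradients.

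\begin{thm}\label{thm:sym}
Every closed manifold of dimension at least $2$ admits a metric $g$ and a function $\varphi$ with $\sym\wsec_\varphi>0$.
\end{thm}

\subsection*{Applications.} Taking traces in Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:torus}
If a closed connected manifold of dimension $n\geq 2$ satisfies $\wsec_X>0$, then its fundamental group is finite or of the form $F\rtimes\bbZ$ with $F$ finite. In particular, $T^n$ admits no metric and vector field with $\wsec_X>0$.
\end{cor}

\begin{rmk}
Corollary \ref{cor:torus} and Theorem \ref{thm:sym} answer the first part of Question \ref{q:kw} for both conditions, and the second part for $\sym\wsec_\varphi$. They fall short of a full answer in one respect: we do not decide whether the groups $F\rtimes\bbZ$ occur under $\wsec_X>0$. By the converse in Theorem \ref{thm:main}, they cannot be excluded using only the trace of this condition.
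\end{rmk}

In low dimensions we obtain a classification.

\begin{cor}\label{cor:low}
A closed connected orientable manifold of dimension $n\in\{2,3\}$ admits $(g,X)$ with $\Ric_X^{1-n}>0$ if and only if it is diffeomorphic to a spherical space form or to $S^2\times S^1$.
\end{cor}

Our last application concerns the opposite sign. Kennard--Wylie--Yeroshkin extended the theorems of Preissman and Byers to the condition $\wsec_\varphi<0$. They asked whether a closed manifold satisfying this condition has a metric of negative sectional curvature \cite[Section 2.2]{KWY}. The identity behind Theorem \ref{thm:sym} shows that it does.

\begin{thm}\label{thm:neg}
If $\wsec_\varphi<0$, or merely $\sym\wsec_\varphi<0$, then $e^{-\varphi}g$ has negative sectional curvature. The same holds with both inequalities non-strict.
\end{thm}

\subsection*{Outline of proofs} The universal cover in Theorem \ref{thm:main} can contain lines, so no diameter bound is available. Instead we study the primitive of $X^\flat$ along a minimizing geodesic. The second variation formula shows that at a certain fixed scale this function has no local maximum. The same is then true along curves that only nearly minimize at that scale.

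Now take two rays along which the primitive decreases, and suppose that they stay far apart. We construct a curve that is nearly minimizing at the given scale, comes in along the first ray, and leaves along the second. On this curve the primitive first rises and then falls, which is impossible. So any two such rays come close to each other, and by compactness they do so at bounded intervals. Counting the encounters of one ray with its translates shows that $\pi_1(M)$ has linear growth.

\subsection*{Outline of the paper} Section \ref{sec:prelim} collects the known facts that we use. In Section \ref{sec:drift} we study the primitive of $X^\flat$, and in Section \ref{sec:rays} we prove that descending rays approach each other. Theorem \ref{thm:main} and Corollary \ref{cor:low} are proved in Section \ref{sec:growth}. Section \ref{sec:sym} is independent of Sections \ref{sec:drift}--\ref{sec:growth} and contains the proofs of Theorems \ref{thm:sym} and \ref{thm:neg}.

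\section{Preliminaries}\label{sec:prelim}

\subsection{Line integrals} Let $\tM$ be the universal cover of a closed Riemannian manifold $M$, and let $\Gamma$ be its deck group. Tensors on $M$ and their lifts are denoted by the same letter. Rays and lines are minimizing geodesics of unit speed. If $\Gamma$ is infinite, then $\tM$ contains a line, obtained as a limit of translates of long segments.

\begin{lem}\label{lem:cont}
Let $\theta$ be a smooth $1$-form on $M$ and let $L>0$. If $\sigma_k,\tau_k:[0,L]\to\tM$ are $1$-Lipschitz and $\sup_t d(\sigma_k(t),\tau_k(t))\to0$, then
$$\int_{\sigma_k}\theta-\int_{\tau_k}\theta\to0.$$
\end{lem}

\begin{proof}
After applying deck transformations, any subsequence has a further subsequence along which $\sigma_k$ and $\tau_k$ converge uniformly to the same curve. In local charts their derivatives are bounded, and hence converge weakly-$*$ to the derivative of the limit. So both integrals converge to the integral over the limit.
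\end{proof}

\subsection{The weighted second variation} For a vector field $X$ and a unit vector $v$ set
$$Q_X(v):=\frac{\Ric(v,v)}{n-1}+g(\nabla_vX,v)+g(X,v)^2=\frac{\Ric^{1-n}_{(n-1)X}(v,v)}{n-1}.$$
The next lemma is the traced form of Wylie's second variation formula \cite[Section 5]{W15}. We include the short proof.

\begin{lem}\label{lem:index}
Let $\sigma:[a,b]\to\tM$ be a minimizing geodesic of unit speed, and let $f'=g(X,\sigma')$. Then every Lipschitz function $\zeta$ vanishing at $a$ and $b$ satisfies
$$\int_a^b e^{2f}\,Q_X(\sigma')\,\zeta^2\,dt\leq\int_a^b e^{2f}(\zeta')^2\,dt.$$
\end{lem}

\begin{proof}
Put $y=e^f$, so that $y''/y=g(\nabla_{\sigma'}X,\sigma')+g(X,\sigma')^2$. Apply the usual second variation formula to $y\zeta$ times each member of a parallel orthonormal frame normal to $\sigma$. Summing gives
$$\int_a^b\frac{\Ric(\sigma',\sigma')}{n-1}\,y^2\zeta^2\,dt\leq\int_a^b\big((y\zeta)'\big)^2dt.$$
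Since $((y\zeta)')^2=y^2(\zeta')^2+y'(y\zeta^2)'$, integration by parts turns the right side into $\int_a^b \big(y^2(\zeta')^2-yy''\zeta^2\big)\,dt$.
\end{proof}

\subsection{Groups of linear growth} We use two standard facts.

\begin{thm}\label{thm:groups}
Let $\Gamma$ be an infinite finitely generated group.
\begin{enumerate}[(1)]
\item \emph{(Justin; see \cite{WvdD}.)} If its balls of radius $r\geq 1$ have at most $Cr$ elements for some constant $C$, then $\Gamma$ contains $\bbZ$ with finite index. In particular $\Gamma$ has two ends.
\item \emph{(See \cite{SW}.)} If $\Gamma$ has two ends and does not interchange them, then it surjects onto $\bbZ$ with finite kernel $F$. Hence $\Gamma\cong F\rtimes\bbZ$.
\end{enumerate}
\end{thm}

\section{Nearly minimizing curves}\label{sec:drift}

In this section and the next we assume that $Q_X>0$. Write $\theta:=X^\flat$, and fix $\kappa,A>0$ with $Q_X\geq\kappa^2$ and $|X|\leq A$. For a Lipschitz curve $\sigma$ in $\tM$ set
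$$f_\sigma(t):=\int_0^t\theta(\sigma')\,ds.$$
If $\sigma$ has unit speed, then $f_\sigma$ is $A$-Lipschitz.

\begin{lem}[No local maxima]\label{lem:nomax}
There exists $L>0$ such that every minimizing geodesic $\sigma:[-L,L]\to\tM$ of unit speed satisfies
$$\max\{f_\sigma(-L),f_\sigma(L)\}\geq2.$$
\end{lem}

\begin{proof}
Let $L>2$ and denote the maximum by $\mu$. We use an exponential test function, as in Agmon's decay estimates. Let $\zeta=1$ on $[-1,1]$ and $\zeta(t)=e^{-\kappa(|t|-1)}$ for $1\leq|t|\leq L-1$. On the two remaining unit intervals let $\zeta$ be linear, with $\zeta(\pm L)=0$.

For $1<|t|<L-1$ we have $(\zeta')^2=\kappa^2\zeta^2$. Hence Lemma \ref{lem:index} gives
$$\kappa^2\int_{-1}^1e^{2f_\sigma}\,dt\leq e^{-2\kappa(L-2)}\int_{L-1\leq|t|\leq L}e^{2f_\sigma}\,dt.$$
On the left $f_\sigma\geq-A$, and on the right $f_\sigma\leq\mu+A$. Therefore
$$\mu\geq\kappa(L-2)+\log\kappa-2A,$$
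which is at least $2$ when $L$ is large.
\end{proof}

Fix such an $L$ from now on.

\begin{lem}\label{lem:stable}
There exists $\eta>0$ such that every unit speed curve $\sigma:[-L,L]\to\tM$ with $d(\sigma(-L),\sigma(L))\geq2L-\eta$ satisfies
$$\max\{f_\sigma(-L),f_\sigma(L)\}>1.$$
\end{lem}

\begin{proof}
Otherwise take counterexamples with $\eta\to0$. After applying deck transformations, they subconverge uniformly to a $1$-Lipschitz curve whose endpoints are at distance $2L$. This limit is a minimizing geodesic of unit speed. By Lemma \ref{lem:cont} it violates Lemma \ref{lem:nomax}.
\end{proof}

\begin{dfn}
A unit speed curve in $\tM$ is \emph{taut} if the endpoints of each of its subarcs of length $2L$ are at distance at least $2L-\eta$.
\end{dfn}

\begin{lem}\label{lem:rise}
Let $\sigma:[0,\Lambda]\to\tM$ be taut, and suppose that $f_\sigma(a+L)\geq f_\sigma(a)$ for some $a\in[0,\Lambda-L]$. Then for $a+L\leq s\leq t\leq\Lambda$ we have
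$$f_\sigma(t)-f_\sigma(s)\geq\frac{t-s}{L}-2-2AL.$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:stable} successively to the arcs centered at $a+L$, $a+2L$, and so on. By induction, $f_\sigma$ increases by more than $1$ over every interval $[a+iL,a+(i+1)L]\subseteq[0,\Lambda]$ with $i\geq1$. Those intervals that lie in $[s,t]$ cover all of it except for a part of length at most $2L$. On that part we use $|f_\sigma'|\leq A$.
\end{proof}

\section{Descending rays}\label{sec:rays}

\begin{dfn}
A ray $\alpha:[0,\infty)\to\tM$ is \emph{descending} if $f_\alpha(t+L)-f_\alpha(t)\leq-2$ for all $t\geq0$.
\end{dfn}

Subrays, $\Gamma$-translates and locally uniform limits of descending rays are descending.

\begin{lem}\label{lem:exist}
If $\Gamma$ is infinite, then a descending ray exists.
\end{lem}

\begin{proof}
Take a line $\sigma$. By Lemma \ref{lem:nomax} we can orient it so that $f_\sigma(L)\geq2$. The same lemma then shows inductively that $f_\sigma((i+1)L)-f_\sigma(iL)\geq2$ for all $i\geq0$. As $j\to\infty$, suitable translates of the segments $t\mapsto\sigma(jL-t)$, $0\leq t\leq jL$, subconverge to a ray $\alpha$ with $f_\alpha(iL)\leq-2i$. In particular $f_\alpha(t)\to-\infty$.

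If $f_\alpha(t+L)-f_\alpha(t)>-2$ for some $t$, then repeated use of Lemma \ref{lem:nomax} would give $f_\alpha(t+iL)\to+\infty$. So $\alpha$ is descending.
\end{proof}

The following proposition is the main step of the proof.

\begin{prop}\label{prop:close}
There exists $D_0>0$ such that any two descending rays $\alpha,\beta$ satisfy
$$\inf_{s,t\geq0}d(\alpha(s),\beta(t))\leq D_0.$$
\end{prop}

\begin{proof}
Choose $\varepsilon>0$ with $2Le^{-4\varepsilon L}\geq2L-\eta$, and set
$$R:=\max\{4/\varepsilon,\,2L,\,2\},\qquad D_0:=8R.$$
Suppose that the infimum $D$ exceeds $D_0$. Passing to subrays, we can assume that $\ell:=d(\alpha(0),\beta(0))<D+1$, while all distances between the two rays remain at least $D$. Define a unit speed curve $c:\bbR\to\tM$ by $c(t)=\alpha(-t)$ for $t\leq0$, by a minimizing segment on $[0,\ell]$, and by $c(t)=\beta(t-\ell)$ for $t\geq\ell$.

\smallskip
\textbf{Step 1 (The curve $c$ has no short cuts).} We claim that
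\begin{equation}\label{eq:embed}
d(c(s),c(t))\leq8R\quad\Longrightarrow\quad|s-t|\leq3\,d(c(s),c(t))+2.
\end{equation}
This is clear if $s$ and $t$ belong to the same piece of $c$. They cannot belong to different rays, since $D>8R$. By symmetry it remains to consider $s=-u\leq0$ and $t\in[0,\ell]$. Put $d:=d(\alpha(u),c(t))$. The triangle inequality with $\beta(0)$ gives $d\geq D-(\ell-t)\geq t-1$, and the one with $\alpha(0)$ gives $d\geq u-t$. Thus $3d\geq u+t-2$, which proves \eqref{eq:embed}.

\smallskip
Now let $\rho:=\dist(\cdot,c(\bbR))$ and $W:=\{\rho\leq3R\}$. For $T>0$, minimize
$$E(\sigma):=\int_\sigma e^{\varepsilon\rho}\,ds$$
among rectifiable curves in $W$ from $\alpha(T)$ to $\beta(T)$. Since $W$ is closed and $E$ dominates length, a minimizer exists by the Arzel\`a--Ascoli theorem and lower semicontinuity. Parametrize it by arclength as $\sigma:[0,\Lambda]\to W$. Comparison with $c$ gives
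\begin{equation}\label{eq:energy}
E(\sigma)\leq2T+\ell.
\end{equation}

\textbf{Step 2 (The minimizer lies in $\{\rho<2R\}$).} We argue as in the usual proof of the Morse lemma for quasi-geodesics. If the claim fails, then $\sigma$ has a subarc of length $\lambda\geq2R$ on which $\rho\geq R$, with equality at both ends. Divide it into $k=\lfloor\lambda/R\rfloor$ equal pieces, each of length at most $2R$. Let $c(s_0),\dots,c(s_k)$ be points of $c$ nearest to the division points.

Consecutive points $c(s_i)$ are at distance at most $3R+2R+3R=8R$. By \eqref{eq:embed} we have $|s_{i+1}-s_i|\leq25R$, and hence $|s_k-s_0|\leq25\lambda$. Replace the subarc by a minimizing segment to $c(s_0)$, then the arc of $c$ to $c(s_k)$, then a minimizing segment to its other endpoint. The new curve lies in $W$, and each of the two segments contributes $\int_0^Re^{\varepsilon r}dr$ to $E$. Minimality gives
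$$e^{\varepsilon R}\lambda\leq\frac{2}{\varepsilon}e^{\varepsilon R}+25\lambda.$$
Since $2/\varepsilon\leq R/2\leq\lambda/4$, it follows that $\frac34e^{\varepsilon R}\leq25$. This contradicts $e^{\varepsilon R}\geq e^4>54$.

\smallskip
\textbf{Step 3 (The minimizer is taut).} Consider a subarc of length $2L$ from $x$ to $y$, and a minimizing segment from $x$ to $y$. Both lie within distance $2L\leq R$ of $x$. By Step 2 the segment lies in $W$, so minimality gives
$$2L\,e^{\varepsilon(\rho(x)-2L)}\leq d(x,y)\,e^{\varepsilon(\rho(x)+2L)}.$$
By the choice of $\varepsilon$ we conclude that $d(x,y)\geq2L-\eta$.

\smallskip
\textbf{Step 4 (The minimizer follows $\alpha$).} We claim that for large $T$ there is an interval $[a,a+L]\subseteq[0,T/2]$ with $f_\sigma(a+L)\geq f_\sigma(a)$.

Let $N_-$ and $N_+$ be the closed $2R$-neighborhoods of $c((-\infty,0])$ and $c([0,\infty))$. A point of $N_-\cap N_+$ is within $2R$ of points $c(s)$ and $c(t)$ with $s\leq0\leq t$. Then $|s|\leq12R+2$ by \eqref{eq:embed}. Thus $N_-\cap N_+$ lies in the closed ball $B$ of radius $15R$ about $\alpha(0)$.

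By Step 2, $\sigma$ lies in $N_-\cup N_+$. It meets both sets, so by connectedness $\sigma(t_*)\in B$ for some $t_*$. Since $\alpha$ and $\beta$ are rays,
\begin{equation}\label{eq:lengths}
t_*\geq T-15R,\qquad\Lambda-t_*\geq T-\ell-15R.
\end{equation}
Put $r(t):=d(\alpha(0),\sigma(t))$, so that $r(0)=T$ and $r(t_*)\leq15R$. From \eqref{eq:energy} and \eqref{eq:lengths} we obtain
\begin{equation}\label{eq:excess}
\int_0^{t_*}\Big[\big(e^{\varepsilon\rho(\sigma)}-1\big)+(1+r')\Big]dt=E(\sigma|_{[0,t_*]})+r(t_*)-T\leq2\ell+30R.
\end{equation}
Both terms in the integrand are nonnegative, and the bound does not depend on $T$.

For $T>30R$ the arc $\sigma([0,T/2])$ misses $B$. It therefore stays in $N_-\setminus N_+$, where $\rho$ equals the distance to $\alpha$. Because $\alpha$ is a ray, this implies
\begin{equation}\label{eq:track}
d\big(\sigma(t),\alpha(r(t))\big)\leq2\rho(\sigma(t))\qquad(0\leq t\leq T/2).
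\end{equation}

By the pigeonhole principle we can choose $[a,a+L]\subseteq[0,T/2]$ so that its contribution to the integral in \eqref{eq:excess} tends to $0$ as $T\to\infty$. The function $\rho\circ\sigma$ is $1$-Lipschitz. So, uniformly for $t\in[0,L]$, we have
$$\rho(\sigma(a+t))=o(1),\qquad r(a+t)=r(a)-t+o(1).$$
Note that $r(a)\geq T/2>L$ for large $T$. By \eqref{eq:track}, the uniform distance between the curves $t\mapsto\sigma(a+t)$ and $t\mapsto\alpha(r(a)-t)$ on $[0,L]$ tends to $0$. Since $\alpha$ is descending, the integral of $\theta$ over the second curve is at least $2$. Lemma \ref{lem:cont} now proves the claim.

\smallskip
\textbf{Step 5 (Conclusion).} By \eqref{eq:lengths} we have $\Lambda-T\geq T-\ell-30R$. So for large $T$, Steps 3 and 4 together with Lemma \ref{lem:rise} give
$$f_\sigma(\Lambda-T/2)-f_\sigma(T/2)\geq\frac{\Lambda-T}{L}-2-2AL>0.$$
The construction is symmetric in $\alpha$ and $\beta$. The same argument therefore applies to the reversed curve $t\mapsto\sigma(\Lambda-t)$, and gives
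$$f_\sigma(T/2)-f_\sigma(\Lambda-T/2)>0.$$
This is a contradiction.
\end{proof}

\begin{cor}\label{cor:often}
There exists $T_0\geq 1$ with the following property. For any two descending rays $\alpha,\beta$ there are sequences $(s_i)_{i\geq0}$ and $(t_i)_{i\geq0}$ such that
$$d(\alpha(s_i),\beta(t_i))\leq D_0+1,\qquad s_{i+1}-s_i,\ t_{i+1}-t_i\in[1,T_0].$$
\end{cor}

\begin{proof}
We first show that there is $T_1$ such that any two descending rays with initial points at distance at most $D_0+3$ have points with parameters in $[0,T_1]$ at distance at most $D_0+1$. If not, translates of a sequence of counterexamples subconverge to two descending rays all of whose mutual distances are at least $D_0+1$. This contradicts Proposition \ref{prop:close}.

Now Proposition \ref{prop:close} provides $(s_0,t_0)$. Given $(s_i,t_i)$, apply the previous paragraph to the subrays starting at $\alpha(s_i+1)$ and $\beta(t_i+1)$. This proves the corollary with $T_0=T_1+1$.
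\end{proof}

\section{Growth of the fundamental group}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m\leq1-n$ we have $\Ric_X^{1-n}\geq\Ric_X^m>0$. After dividing $X$ by $n-1$, we can therefore assume that $Q_X>0$. Suppose that $\Gamma=\pi_1(M)$ is infinite, and fix a descending ray $\alpha$ using Lemma \ref{lem:exist}.

\smallskip
\textbf{Step 1 (Linear growth).} Put $D_1:=D_0+3$ and
$$\Gamma(r):=\{\gamma\in\Gamma\mid d(\alpha(0),\gamma\alpha(0))\leq r\}.$$
The action of $\Gamma$ is properly discontinuous and cocompact. So there is $N$ such that for all $x,y\in\tM$, at most $N$ elements $\gamma$ satisfy $d(x,\gamma y)\leq D_1$.

Fix $r$. For a positive integer $S$, let $P(S)$ be the number of triples $(\gamma,a,b)$ with $\gamma\in\Gamma(r)$ and integers $0\leq a\leq S$, $b\geq0$, such that
$$d(\alpha(a),\gamma\alpha(b))\leq D_1.$$
Since $\alpha$ and $\gamma\alpha$ are rays, every such triple has $|a-b|\leq r+D_1$. Hence
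$$P(S)\leq N(S+1)(2r+2D_1+1).$$

For a lower bound, apply Corollary \ref{cor:often} to $\alpha$ and $\gamma\alpha$ for each $\gamma\in\Gamma(r)$. The triples $(\gamma,\lfloor s_i\rfloor,\lfloor t_i\rfloor)$ are distinct, and they are counted whenever $s_i\leq S$. As $\Gamma(r)$ is finite, we get
$$\liminf_{S\to\infty}\frac{P(S)}{S}\geq\frac{|\Gamma(r)|}{T_0}.$$
Therefore $|\Gamma(r)|\leq NT_0(2r+2D_1+1)$ for all $r$. The orbit map is Lipschitz for any word metric, so $\Gamma$ has linear growth. By Theorem \ref{thm:groups}(1), both $\Gamma$ and $\tM$ have two ends.

\smallskip
\textbf{Step 2 (The ends are preserved).} By Corollary \ref{cor:often}, the rays $\alpha$ and $\gamma\alpha$ come within a bounded distance of each other outside every compact set. So they define the same end. Thus $\Gamma$ does not interchange the two ends, and Theorem \ref{thm:groups}(2) gives $\Gamma\cong F\rtimes\bbZ$ with $F$ finite.

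\smallskip
\textbf{Step 3 (Realization).} Equip $\SU(q)$, $q\geq2$, with a bi-invariant metric. It is simply connected and has positive Ricci curvature. Every finite group $F$ embeds in some $\SU(q)$, and then $F\backslash\SU(q)$ with $X=0$ realizes $F$.

Now let $\Gamma=F\rtimes\bbZ$, with projection $\pi:\Gamma\to\bbZ$. If the defining automorphism of $F$ has order $k$, then $\Gamma$ maps onto the finite group $F\rtimes(\bbZ/k\bbZ)$. So there is a homomorphism $j:\Gamma\to\SU(q)$ that is injective on $F$. The action
$$\gamma\cdot(u,t)=(j(\gamma)u,\,t+\pi(\gamma))$$
on $\SU(q)\times\bbR$ is isometric, free, properly discontinuous and cocompact. It preserves the parallel field $X=\partial_t$, and for $m<0$ we have
$$\Ric_X^m=\Ric_{\SU(q)}+\frac{dt^2}{|m|}>0.$$
So the quotient realizes $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
Spherical space forms satisfy the condition with $X=0$, and $S^2\times S^1$ satisfies it with $X=\partial_t$. Conversely, $\pi_1(M)$ is virtually cyclic by Theorem \ref{thm:main}. For $n=2$ this leaves only $S^2$. For $n=3$, geometrization shows that $M$ is a spherical space form, $S^2\times S^1$, or $\bbR P^3\#\bbR P^3$ (see \cite[Chapter 1]{AFW}). The last manifold is excluded because its fundamental group is infinite and does not surject onto $\bbZ$.
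\end{proof}

\section{Symmetrized curvature and conformal changes}\label{sec:sym}

Wylie \cite{W15} observed that the involution $(g,\varphi)\mapsto(e^{-2\varphi}g,-\varphi)$ preserves the sign of the weighted sectional curvature. We use the metric halfway between these two.

\begin{lem}\label{lem:conf}
Let $g_0=e^{-\varphi}g$. For every tangent $2$-plane $P$,
$$e^{\varphi}\sym\wsec_\varphi(P)=\sec_{g_0}(P)+\tfrac14|d\varphi|_{g_0}^2+\tfrac14\big|d\varphi|_P\big|_{g_0}^2.$$
\end{lem}

\begin{proof}
In this proof all norms, traces and Hessians are taken with respect to $g$. The standard formula for a conformal change $g_0=e^{2\psi}g$ reads
$$e^{2\psi}\sec_{g_0}(P)=\sec_g(P)-\tr_P\Hess\psi+\big|d\psi|_P\big|^2-|d\psi|^2.$$
For $\psi=-\varphi/2$ it becomes
$$e^{-\varphi}\sec_{g_0}(P)=\sec_g(P)+\tfrac12\tr_P\Hess\varphi+\tfrac14\big|d\varphi|_P\big|^2-\tfrac14|d\varphi|^2.$$
On the other hand, by definition
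$$\sym\wsec_\varphi(P)=\sec_g(P)+\tfrac12\tr_P\Hess\varphi+\tfrac12\big|d\varphi|_P\big|^2.$$
Subtract these two equations and multiply by $e^\varphi$. The lemma follows because $|\xi|_{g_0}^2=e^\varphi|\xi|^2$ for every covector $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Choose a Morse function $u$, and a metric $g_0$ that has constant curvature $1$ on an open neighborhood $U$ of its finitely many critical points. For $t>0$ set $\varphi=tu$ and $g=e^\varphi g_0$. By Lemma \ref{lem:conf},
$$e^\varphi\sym\wsec_\varphi\geq\sec_{g_0}+\tfrac14t^2|du|_{g_0}^2.$$
The right side is positive on $U$. On the compact set $M\setminus U$, the norm of $du$ has a positive lower bound. So the right side is positive there as well when $t$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
By Lemma \ref{lem:conf}, the metric $g_0=e^{-\varphi}g$ satisfies $\sec_{g_0}\leq e^\varphi\sym\wsec_\varphi$.
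\end{proof}

\end{document}
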